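\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cW}{\mathcal W}\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}\newcommand{\cP}{\mathcal P}
\newcommand{\fp}{\mathfrak p}\newcommand{\reg}{\mathrm{reg}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\id}{id}
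\DeclareMathOperator{\rk}{rk}
\title{A short proof that symplectic singularities are hyperK\"ahler cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Odaka proved that the K-semistable degeneration of a symplectic singularity
is already K-polystable, so that every symplectic singularity is a
hyperK\"ahler cone. We give a much shorter proof under the same hypotheses.
The test configuration is trivialized by one vector field, with no product
cover and no Poisson deformation theory. The Bochner principle on the singular
cone is proved without pointwise estimates for the metric.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}
Kaledin \cite{Kaledin} conjectured that every symplectic singularity in the
sense of Beauville \cite{Beauville} is conical. The solution came from the
two step degeneration
\begin{equation}\label{eq:twostep}
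(x\in X)\rightsquigarrow(0\in W)\rightsquigarrow(0\in C)
\end{equation}
of a klt singularity, first to a K-semistable cone $W$ and then to a
K-polystable cone $C$. Donaldson and Sun \cite{DS} discovered it for limits of
K\"ahler-Einstein manifolds, and it is now available for all klt singularities
(see \cite[Theorem 2.1]{XZ} and \cite{LWX}).

Namikawa and Odaka \cite{NO} showed, under additional hypotheses, that neither
arrow changes the germ of a symplectic singularity. Xu and Zhuang \cite{XZ}
proved this for the first arrow in general, which settles Kaledin's conjecture.
The second arrow is a test configuration $p\colon\cW\to\A^1$, and Odaka
\cite{Od} proved that it is always a product.

As far as we know, Odaka's is the only proof so far. It splits the tangent
bundle of $C^{\reg}$ into parallel foliations, shows that their leaves are
algebraic, and constructs a finite cover of $C$ which is a product. It then
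deforms the cover, splits the deformation by Harrison-Poisson cohomology, and
descends and algebraizes the result. We keep the first step, the parallel
splitting. In place of the others, we show directly that the generator of the
test action on $C$ extends to a fiberwise vector field on $\cW$. This forces
$\cW$ to be a product.

\subsection*{Notations and setup}
We work over $\C$. A tensor on a normal variety means an algebraic tensor
field on its regular locus. In particular, vector fields on a normal affine
variety are the derivations of its coordinate ring. For a torus $T$ and
$\xi\in\Hom(\Gm,T)\otimes\R$, the Euler field $E$ acts on functions of
character $\gamma$ by the \emph{weight} $\langle\gamma,\xi\rangle$. We put
$dd^c=i\partial\bar\partial$.

Let $p\colon\cW=\Spec\cR\to\A^1_t$ be a flat morphism from a normal variety,
with normal central fiber $C=\Spec A$ and with
$\cW|_{t\ne0}\simeq W\times(\A^1\setminus0)$. The hypotheses of \cite{Od} are
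as follows.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item\label{H1} A torus $H=T\times G$ acts on $\cW$. The factor $T$ acts
fiberwise, and the test torus $G\simeq\Gm$ gives $t$ a weight $d>0$. The vector
$\xi$ has positive weights on the nonconstant homogeneous functions of $W$
and of $C$. We have $\cR^T=\C[t]$, and each $T$-eigenspace $\cR_\gamma$ is a
finite free $\C[t]$-module.
\item\label{H2} $W$ carries a symplectic form $\sigma_W$ of $T$-character
$\tau$, with $\langle\tau,\xi\rangle=2$.
\item\label{H3} $(C,\xi)$ is a K-polystable klt cone of dimension $n=2m$ with
log discrepancy $A_C(\xi)=n$. It carries a weak Calabi-Yau cone metric $g$
which is invariant under the maximal compact subgroup of $H$.
\end{enumerate}
To explain \ref{H3}, let $o$ be the vertex and $U=C^{\reg}\setminus\{o\}$.
A \emph{weak Calabi-Yau cone metric} is a smooth K\"ahler cone metric
$g=dr^2+r^2g_L$ on $U$, with $r\partial_r=E+\bar E$ and K\"ahler form
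$\omega=dd^cu$, $u=r^2/2$, such that:
\begin{itemize}[itemsep=1pt]
\item $u$ extends to a nonnegative locally bounded psh function on $C$;
\item $\kappa^{-1}r_\xi\le r\le\kappa r_\xi$ for a constant $\kappa$ and a
continuous proper function $r_\xi$ on $C$, which is homogeneous of degree one
and positive off $o$;
\item $\omega^n$ is a constant multiple of the canonical measure. That is, a
generator $\Omega$ of $\mathcal O(\ell K_C)$, for some $\ell\ge1$, has
constant norm. In particular $g$ is Ricci-flat.
\end{itemize}

We prove the following three statements. The first is \cite[Theorem 1.1]{Od}
in the case of differential forms.

\begin{theorem}[Bochner principle]\label{thm:bochner}
Let $C$ be a klt cone of dimension $n\ge2$ with a weak Calabi-Yau cone metric.
A tensor on $C$ whose pointwise norm is invariant under dilations is parallel
on $U$. In particular, every $p$-form of weight $p$ is parallel.
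\end{theorem}

The main theorem and its corollary are \cite[Theorem 1.2, Corollary 1.3]{Od}.

\begin{theorem}[Rigidity of the second degeneration]\label{thm:rigidity}
Under \ref{H1}--\ref{H3}, there is an $H$-equivariant isomorphism
$\cW\simeq C\times\A^1_t$ over $\A^1_t$ which is the identity on the central
fiber. Here $G$ acts on $C$ by the induced action and on $t$ with weight $d$.
Hence $W$ and $C$ are isomorphic $T$-varieties.
\end{theorem}

\begin{corollary}\label{cor:hk}
Let $x\in X$ be a symplectic singularity. The K-polystable cone $C$ in
\eqref{eq:twostep} is a conical symplectic variety, its germ at the vertex is
analytically isomorphic to $(X,x)$, and its Calabi-Yau cone metric is
hyperK\"ahler.
\end{corollary}

\subsection{The ingredients}
Let $\eta_0$ generate the $G$-action on $C$. Say that a tensor on $C$
\emph{lifts} if it extends to a fiberwise tensor on $\cW$. The proof has three
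parts.
\begin{enumerate}
\item \emph{Analytic preparation.} We show that the logarithm of the norm of
any tensor is dominated by a function of finite Dirichlet energy. Cutting off
with that function gives Theorem \ref{thm:bochner}.
\item \emph{Algebraic preparation.} If $\eta_0$ lifts, then $\cW$ is a
product. If $\eta_0-D$ lifts for an invariant vector field $D$ with
nonnegative weights, then every $D$-invariant differential form lifts.
\item \emph{Core argument.} The leading terms of the powers of $\sigma_W$ give
a parallel splitting of $T_U$, and so a decomposition $E=E_1+\dots+E_k$. A
dimension count shows that $\eta_0+\frac12\sum e_iE_i$ lifts, for certain
integers $e_1<\dots<e_k$. The algebraic preparation then lifts
$E_k,E_{k-1},\dots,E_1$ in turn.
\end{enumerate}
Apart from resolution of singularities and the basic theory of Bedford-Taylor
products \cite{BT82}, the proofs of the two theorems quote one substantial
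result. It is Kebekus's pull-back for forms on klt varieties
(Theorem \ref{thm:kebekus}), a refinement of the extension theorem \cite{GKKP}
used in \cite{Od}. K-polystability enters only through the metric. We neither
use nor reprove the product cover and the splitting theorem for Poisson
deformations \cite[Theorems 4.5 and 3.3]{Od}, which are of independent
interest.

\subsection{Organization of the proof}
Sections \ref{sec:analysis} and \ref{sec:lifting} contain the analytic and the
algebraic preparation, and are independent of each other. Section
\ref{sec:core} combines them to lift $\eta_0$ when $d=1$. Section
\ref{sec:conclusion} passes to arbitrary $d$ and returns to the germ $x\in X$.

\subsection*{Sources of the ideas}
No result of \cite{Od} is assumed, but several ideas come from there. These
are the use of elementary divisors and a Bochner principle to split $T_U$
\cite[Proposition 4.2]{Od}, the test function $\log(1+|\alpha|^2)$ with a
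radial cutoff, and the fields $E_i$ together with the argument of Lemma
\ref{lem:positive} \cite[proof of Theorem 4.5]{Od}. The deduction of the
corollary also follows \cite{Od}. Rigidity when the limit of $\sigma_W$ is
nondegenerate goes back to \cite{NO}, where it is proved by Poisson
deformation theory.

For compact varieties, the singular Bochner principle was proved in
\cite{GGK,CGGN} by approximating the metric on a resolution. Our second
differences along flows are modeled on the interior estimate of Bedford and
Taylor on the ball \cite{BT76}. The integration by parts in Lemma
\ref{lem:rho} is a familiar device of pluripotential theory
(cf.\ \cite{Blocki}). Lemma \ref{lem:criterion} is the slice argument for
locally nilpotent derivations, used in the spirit of Moser \cite{Moser}. What
we believe to be new is the finite energy approach to Theorem
\ref{thm:bochner} and the lifting argument formed by Lemma \ref{lem:contract},
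Lemma \ref{lem:ham} and Proposition \ref{prop:lift}.

\section{Analysis on the cone \texorpdfstring{$C$}{C}}\label{sec:analysis}
This section proves Theorem \ref{thm:bochner} and does not involve the family.
Embed $C\subset\C^N$ with coordinates $z$. Let $f_1,f_2,\dots$ be finitely many
generators of the ideal of $Z=C\setminus U$, which has codimension at least
two, and put
\[
\rho=\log\sum\nolimits_j|f_j|^2,\qquad B_a=\{x\in U\mid r(x)<a\}.
\]
Each $B_a$ is relatively compact in $C$, because $r_\xi$ is proper. It has
finite volume, because $C$ is klt. Functions are integrated against $dV_g$,
and $\Delta=\dv\nabla=2\tr_\omega dd^c$. A smooth function $\Lambda$ on $U$
has \emph{finite energy} if $\int_{B_a}|\nabla\Lambda|^2<\infty$ for every $a$.

\subsection{Cutoff functions}

\begin{lemma}\label{lem:rho}
The function $\rho$ has finite energy.
\end{lemma}
\begin{proof}
We compare with the Euclidean energy. Let $\pi\colon\widetilde C\to C$ be a
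log resolution of the ideal $(f_j)$ which is an isomorphism over $U$, and pull
everything back to $\widetilde C$. For $\eps\ge0$ put
$\rho_\eps=\log(\eps+e^\rho)$ and $\gamma_\eps=d\rho_\eps\wedge d^c\rho_\eps$.
On $U$ the forms $\gamma_\eps$ increase to $\gamma_0$ as $\eps\downarrow0$.
For $\eps>0$ the function $\rho_\eps$ is smooth and psh on $\widetilde C$, and
$dd^c\gamma_\eps=-(dd^c\rho_\eps)^2$.

Choose $b$ with $B_a\subset\{|z|<b\}$. Put $v=M(|z|^2-b^2)$, with $M$ so large
that $v>u$ where $2b\le|z|\le3b$. On $O=\{|z|<3b\}\subset\widetilde C$ the
function $w=\max(u,v)$ is bounded and psh. It equals $u$ on $B_a$, and
$w-v\ge0$ has compact support. The current
$\Theta=\sum_{j=0}^{n-2}(dd^cw)^j\wedge(dd^cv)^{n-2-j}$ is closed and
positive, and $(dd^cw)^{n-1}-(dd^cv)^{n-1}=dd^c((w-v)\Theta)$. Hence, for
$\eps>0$,
\[
\int_O\gamma_\eps\wedge\bigl((dd^cw)^{n-1}-(dd^cv)^{n-1}\bigr)
=-\int_O(w-v)\,(dd^c\rho_\eps)^2\wedge\Theta\le0 .
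\]
Letting $\eps\to0$ gives
$\int_{B_a}\gamma_0\wedge\omega^{n-1}\le
\int_{O\cap U}\gamma_0\wedge(dd^cv)^{n-1}$. The left side is a constant
multiple of the energy.

Up to a constant, the integrand on the right is
$\sum_{|I|=n-1}(\partial\rho\wedge dz_I)\wedge
\overline{(\partial\rho\wedge dz_I)}$. Locally on $\widetilde C$, the form
$\partial\rho$ is a smooth form plus a combination of forms $dy/y$, where
$\{y=0\}$ is a smooth divisor mapping into $Z$. As $\dim Z\le n-2$, the
$(n-1)$-form $dz_I$ pulls back to zero on this divisor, so
$(dy/y)\wedge dz_I$ is holomorphic. The integrand therefore extends smoothly
to $\widetilde C$, and the integral is finite.
\end{proof}

Fix a smooth $h\colon\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on
$[2,\infty)$. Given $a>0$, $L\ge1$ and a function $\Lambda\ge-\rho$ of finite
energy, put
\[
\psi=h(r/a),\qquad\chi=\chi_L=h(\Lambda/L).
\]
The supports of $\psi$ and $\chi$ meet in a compact subset of $U$, which
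justifies the integrations by parts below. Both $|\nabla\psi|$ and
$\Delta\psi$ are bounded, since $|\nabla r|=1$ and $\Delta r=(2n-1)/r$. As
$L\to\infty$, we have $\chi_L\to1$ pointwise and
\begin{equation}\label{eq:cutoff}
\int_{B_{2a}}(1+\Lambda^2)|\nabla\chi_L|^2
\le5\sup|h'|^2\int_{B_{2a}\cap\{\Lambda\ge L\}}|\nabla\Lambda|^2
\longrightarrow0 .
\end{equation}

\subsection{The norm of a vector field}
We write $|Y|^2=\sum u_{i\bar j}Y^i\overline{Y^j}$ for a vector $Y$ of type
$(1,0)$.

\begin{lemma}\label{lem:field}
If a vector field $Y$ on $C$ vanishes on $Z$, then $\log(1+|Y|^2)$ has finite
energy.
\end{lemma}
\begin{proof}
We approximate $|Y|^2$ by bounded subharmonic functions. Extend $Y$ to a
polynomial vector field on $\C^N$. Its holomorphic flow $\phi_s$ is defined on
any given bounded set for small $s\in\C$. The flow preserves $C$ and fixes $Z$
pointwise, so it preserves $U$. By normality $L_Y\Omega=\ell\,y\,\Omega$ with
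$y\in A$, and we extend $y$ to a polynomial. Then
\[
\phi_s^*\omega^n=e^{\lambda_s}\omega^n,\qquad
\lambda_s=2\operatorname{Re}\int_0^s y\circ\phi_{s'}\,ds' .
\]
The function $\lambda_s(z)$ is smooth in $(s,z)$ on the ambient space,
harmonic in $s$, and zero at $s=0$. Fix $a$, and for small $\eps>0$ put
\[
w_\eps=\frac1{2\pi\eps^2}\int_0^{2\pi}
\bigl(u\circ\phi_{\eps e^{i\vartheta}}-u\bigr)\,d\vartheta .
\]
This function is smooth and bounded on $B_{3a}$. It is nonnegative because $u$
is psh. By Taylor's formula, $w_\eps\to|Y|^2$ in $C^1_{\rm loc}(U)$ as
$\eps\to0$.

The inequality of arithmetic and geometric means gives
\[
\tfrac12\Delta(u\circ\phi_s-u)=\tr_\omega\phi_s^*\omega-n
\ge n(e^{\lambda_s/n}-1)\ge\lambda_s .
\]
The right side has mean zero on $|s|=\eps$. Hence $\Delta w_\eps\ge0$.

Next take $0\le\Psi\in C_c^\infty(\C^N)$ equal to $1$ on $B_{2a}$. A change of
variables gives
\[
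\int_U\Psi\cdot(u\circ\phi_s)
=\int_Uu\cdot(\Psi\circ\phi_{-s})\,e^{\lambda_{-s}} .
\]
The right side is smooth in $s$, since $u$ is bounded and the volume is finite
on bounded sets. Its mean on $|s|=\eps$ thus differs from its value at $0$ by
$O(\eps^2)$. Therefore
\begin{equation}\label{eq:L1}
\int_{B_{2a}}w_\eps=O(1)\qquad(\eps\to0).
\end{equation}

Now fix $\eps$ and write $w=w_\eps$, $\varphi=\log(1+w)$ and $v=w-\varphi$.
Then
\[
0\le v\le w,\qquad\nabla v=w\nabla\varphi,\qquad
\Delta v=\frac{w\,\Delta w}{1+w}+|\nabla\varphi|^2\ge|\nabla\varphi|^2 .
\]
Use the cutoffs with $\Lambda=-\rho$, as Lemma \ref{lem:rho} permits. Green's
formula gives
\[
\int\psi\chi^2|\nabla\varphi|^2\le\int\psi\chi^2\Delta v
=\int\chi^2v\,\Delta\psi
+2\int\chi\,\langle\nabla\chi,\,v\nabla\psi-\psi w\nabla\varphi\rangle .
\]
Since $2\chi w|\nabla\chi||\nabla\varphi|\le
\frac12\chi^2|\nabla\varphi|^2+2w^2|\nabla\chi|^2$, it follows that
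\[
\frac12\int\psi\chi^2|\nabla\varphi|^2\le\int w|\Delta\psi|
+2\int w|\nabla\psi||\nabla\chi|+2\int\psi w^2|\nabla\chi|^2 .
\]
As $w$ is bounded, \eqref{eq:cutoff} shows that the last two terms tend to
zero when $L\to\infty$. So
\[
\int_{B_a}|\nabla\log(1+w_\eps)|^2\le2\sup|\Delta\psi|\int_{B_{2a}}w_\eps .
\]
Let $\eps\to0$, and apply \eqref{eq:L1} and Fatou's lemma.
\end{proof}

\subsection{The Bochner argument}

\begin{proof}[Proof of Theorem \ref{thm:bochner}]
Let $\alpha$ be the tensor and put $F=\log(1+|\alpha|^2)$. Since $g$ is
Ricci-flat and $\alpha$ is holomorphic, the Bochner formula reads
$\Delta|\alpha|^2=2|\nabla^{1,0}\alpha|^2$. With Cauchy-Schwarz it gives
\begin{equation}\label{eq:bochner}
\Delta F\ge\frac{2|\nabla^{1,0}\alpha|^2}{(1+|\alpha|^2)^2}\ge0 .
\end{equation}
So it suffices to prove that $F$ is constant.

Multiplying generators of $\Der(A)$ by the $f_j$, we get finitely many vector
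fields $Y_i$ which vanish on $Z$ and span $T_U$ at every point. By Lemmas
\ref{lem:rho} and \ref{lem:field}, the function
\[
\Lambda=-\rho+\sum\nolimits_i\log(1+|Y_i|^2)
\]
has finite energy. We claim that it dominates $F$. Since
$T_U^*\simeq\bigwedge^{n-1}T_U\otimes K_U$ and $|\Omega|$ is constant,
dividing $\alpha^{\otimes\ell}$ by a power of $\Omega$ gives a section $\beta$
of some $T_U^{\otimes q}$ whose norm is a constant multiple of
$|\alpha|^\ell$. Each set $\{f_j\ne0\}\subset U$ is affine. So for large
$\nu$, every $f_j^\nu\beta$ is an $A$-linear combination of tensor products of
the $Y_i$. Thus $e^{\nu\rho}|\beta|^2\le c\prod_i(1+|Y_i|^2)^q$ on $B_2$. As
$\rho$ is bounded above there, we obtain
\begin{equation}\label{eq:dominate}
0\le F\le c'(1+|\Lambda|)\qquad\text{on }B_2 .
\end{equation}

Take the cutoffs for this $\Lambda$ and $a=1$. Dilation invariance of $F$
gives $\langle\nabla F,\nabla\psi\rangle=0$. Since $F\Delta F\ge0$,
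\[
\int\psi\chi^2|\nabla F|^2\le\int\psi\chi^2\dv(F\nabla F)
=-2\int\psi\chi F\,\langle\nabla\chi,\nabla F\rangle .
\]
By Cauchy-Schwarz, $\int\psi\chi^2|\nabla F|^2\le4\int\psi F^2|\nabla\chi|^2$.
The right side tends to zero by \eqref{eq:cutoff} and \eqref{eq:dominate}.
Hence $\nabla F=0$ on $B_1$, and by dilation on $U$.
\end{proof}

\section{Lifting tensors from the central fiber}\label{sec:lifting}
This section uses only \ref{H1} and the fact that $C$ is klt. Let
$\cU\subset\cW$ be the smooth locus of $p$. Its complement has codimension at
least two, and $\cU\cap C=C^{\reg}$. A \emph{relative tensor} is an algebraic
section over $\cU$ of a tensor bundle of $T_{\cU/\A^1}$. By normality, the
relative vector fields are the $\C[t]$-linear derivations of $\cR$.

A tensor on $C$ \emph{lifts} if it is the restriction of a relative tensor.
For example, $E$ lifts. Linear combinations, wedge products and contractions
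of tensors which lift also lift. If an $H$-invariant tensor lifts, then the
$H$-invariant component of any lift is again a lift.

Let $\eta$ be the derivation of $\cR$ which multiplies an element of
$G$-weight $b$ by $b$. It induces $\eta_0$ on $A$. It is not a relative vector
field, since $\eta(t)=d\cdot t$. By \ref{H1}, the $G$-weights of each
$\cR_\gamma$ are bounded below. Moreover, each $H$-eigenspace of $\cR$ is
finite-dimensional and meets $t^l\cR$ trivially for large $l$.

\subsection{A criterion for triviality}

\begin{lemma}\label{lem:criterion}
If $\eta_0$ lifts, then the conclusion of Theorem \ref{thm:rigidity} holds.
\end{lemma}
\begin{proof}
Let $V$ be an $H$-invariant lift. Then $\eta-V$ maps $\cR$ into $t\cR$, so
$\delta=(d\cdot t)^{-1}(\eta-V)$ is a derivation of $\cR$ with $\delta t=1$.
It preserves each $\cR_\gamma$ and lowers $G$-weights by $d$, so it is locally
nilpotent. The Taylor expansion
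\[
\cR\longrightarrow A[t],\qquad
f\longmapsto\sum_{l\ge0}(\delta^lf\bmod t)\,\frac{t^l}{l!}
\]
is then an $H$-equivariant homomorphism of $\C[t]$-algebras which is the
identity modulo $t$. It is bijective on the graded pieces of the $t$-adic
filtrations. These filtrations are finite on each $H$-eigenspace, so the map
is an isomorphism.
\end{proof}

\subsection{Lifting forms along a contraction}
We use the following special case of \cite[Theorem 5.2]{Kebekus}. Note that
the image of $f$ may lie in the singular locus.

\begin{theorem}[Kebekus]\label{thm:kebekus}
Let $\beta$ be a differential form on the regular locus of a klt variety $C$.
To every morphism $f\colon Y\to C$ from a smooth variety one can assign a
regular form $f^*\beta$ on $Y$, which is the usual pull-back on
$f^{-1}(C^{\reg})$, in such a way that $(f\circ f')^*\beta=f'^*(f^*\beta)$ for
every morphism $f'\colon Y'\to Y$ of smooth varieties.
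\end{theorem}

\begin{lemma}\label{lem:contract}
Let $D$ be an $H$-invariant vector field on $C$ which acts diagonalizably on
$A$ with nonnegative real eigenvalues. Suppose that $\eta_0-D$ lifts. Then
every differential form $\beta$ on $C$ with $L_D\beta=0$ lifts.
\end{lemma}
\begin{proof}
Let $A=\bigoplus_{c\ge0}A^c$ be the eigenspace decomposition. The projection
$A\to A^0\subset A$ is a ring homomorphism, so it defines a morphism
$\mu_0\colon C\to C$. We show that $\mu_0$ fixes $\beta$ and extends to $\cW$.

\emph{Step 1: $\mu_0^*\beta=\beta$ on $C^{\reg}$.}
Choose finitely many eigenvectors generating $A$, and let $\Gamma\subset\R$ be
the group generated by their eigenvalues. The torus $\Hom(\Gamma,\Gm)$ acts on
$C$. It fixes $\beta$, because $L_D$ acts by $c$ on forms of character
$c\in\Gamma$. By rational approximation there is a homomorphism
$\lambda\colon\Gamma\to\Z$ which is positive on the nonzero eigenvalues of the
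generators, and hence on all nonzero eigenvalues of $D$ on $A$. Sending
$f\in A^c$ to $s^{\lambda(c)}f$ defines a morphism
$\mu\colon\A^1_s\times C^{\reg}\to C$ which equals $\mu_0$ at $s=0$. The
regular form $\mu^*\beta$ restricts to $\beta$ on each slice with $s\ne0$. By
continuity it does so at $s=0$.

\emph{Step 2: extending $\mu_0$.}
Let $V$ be an $H$-invariant lift of $\eta_0-D$, and put $\zeta=\eta-V$. This
derivation preserves the $H$-eigenspaces of $\cR$ and acts on
$t^l\cR/t^{l+1}\cR\simeq A$ as $D+ld$. For $l\ge1$ this operator is
invertible, since the eigenvalues of $D$ are nonnegative. So $\zeta$ is
bijective on $t\cR$. By the snake lemma, reduction modulo $t$ is an
isomorphism of algebras $\ker\zeta\to A^0$. The composite
\[
A\longrightarrow A^0\simeq\ker\zeta\subset\cR
\]
defines a morphism $\widetilde\mu\colon\cW\to C$ with
$\widetilde\mu|_C=\mu_0$.

By Theorem \ref{thm:kebekus} and Step 1, $\widetilde\mu^*\beta$ is a regular
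form on $\cU$ which restricts to $\beta$ on $C^{\reg}$. The associated
relative form is a lift of $\beta$.
\end{proof}

\section{Parallel splitting and the lift of the test vector field}
\label{sec:core}
In this section we assume \ref{H1}--\ref{H3} with $d=1$, and prove that
$\eta_0$ lifts. Regard $W$ as the fiber over $t=1$. Translating $\sigma_W$ by
$G$ gives a $G$-invariant relative symplectic form $\sigma$ on
$\cU\setminus C$, of $T$-character $\tau$. For a $2$-form $\beta$ we write
$\beta^{[j]}=\beta^j/j!$.

\subsection{Leading forms and the parallel splitting}
The local ring of $\cW$ at the generic point of $C$ is a discrete valuation
ring with uniformizer $t$. By the normal form for alternating forms over such
a ring, there is a relative coframe $\theta_a,\theta'_a$ near this point with
\begin{equation}\label{eq:normalform}
\sigma=\sum_{a=1}^mt^{q_a}\,\theta_a\wedge\theta_a',\qquad
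q_1\le\dots\le q_m,\quad q_a\in\Z .
\end{equation}
Let $e_1<\dots<e_k$ be the distinct values of the $q_a$, let $m_i$ be the
multiplicity of $e_i$, and put $M_i=m_1+\dots+m_i$. For $0\le j\le m$ define
\[
\widetilde\alpha_j=t^{-(q_1+\dots+q_j)}\sigma^{[j]},\qquad
\alpha_j=\widetilde\alpha_j|_{C^{\reg}} .
\]
By \eqref{eq:normalform}, $\widetilde\alpha_j$ is regular on $\cU$ and
$\alpha_j\ne0$. Thus $\alpha_j$ lifts. It has $T$-character $j\tau$ and
$G$-weight $-(q_1+\dots+q_j)$. Being a $2j$-form of weight $2j$, it is
parallel by Theorem \ref{thm:bochner}. The top form $\widetilde\alpha_m$
vanishes along no divisor, so it is a relative volume form on all of $\cU$.

Let $x\in U$ be a general point and put
$s_i=\sum_{q_a=e_i}\theta_a\wedge\theta'_a|_x$. Expanding $\sigma^{[j]}$ gives
\begin{equation}\label{eq:atx}
\alpha_{M_{i-1}+l}(x)=s_1^{[m_1]}\wedge\dots\wedge s_{i-1}^{[m_{i-1}]}
\wedge s_i^{[l]}\qquad(0\le l\le m_i).
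\end{equation}
Define subbundles $T_U=K_1\supset\dots\supset K_{k+1}=0$ and alternating forms
$b_i$ on $K_i$ by
\begin{equation}\label{eq:flag}
K_i=\{v\mid\iota_v\alpha_{M_{i-1}}=0\},\qquad
\iota_w\iota_v\alpha_{M_{i-1}+1}=b_i(v,w)\,\alpha_{M_{i-1}}
\quad(v,w\in K_i).
\end{equation}
At $x$, formula \eqref{eq:atx} shows that $b_i$ exists, equals $s_i|_{K_i}$,
and has kernel $K_{i+1}$. Since the $\alpha_j$ are parallel, $K_i$ and $b_i$
are defined and parallel on all of $U$, and $\ker b_i=K_{i+1}$ everywhere.

Let $F_i$ be the $g$-orthogonal complement of $K_{i+1}$ in $K_i$, and let
$P_i$ be the orthogonal projection onto $F_i$. Put
\[
\sigma_i=b_i(P_i\,\cdot,P_i\,\cdot),\qquad
\sigma_C=\sum\nolimits_i\sigma_i,\qquad E_i=P_iE .
\]

\begin{lemma}\label{lem:splitting}
The $E_i$ are $H$-invariant algebraic vector fields with sum $E$. Each
$\sigma_i$ is a parallel algebraic form of $T$-character $\tau$, and
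$\sigma_C$ is nondegenerate. Moreover,
\begin{gather}
L_{\eta_0}\sigma_i=-e_i\sigma_i,\qquad L_{E_j}\sigma_i=2\delta_{ij}\sigma_i,
\label{eq:lie}\\
\alpha_{M_{i-1}+l}=\sigma_1^{[m_1]}\wedge\dots\wedge\sigma_{i-1}^{[m_{i-1}]}
\wedge\sigma_i^{[l]}\qquad(0\le l\le m_i).\label{eq:alpha}
\end{gather}
\end{lemma}
\begin{proof}
The $P_i$ are parallel, hence holomorphic. The $K_i$ are $H$-stable, so the
$P_i$ are invariant under the maximal compact subgroup of $H$, and therefore
under $H$. For $T$-homogeneous $Y\in\Der(A)$ and $f\in A$, the function
$(P_iY)f$ is holomorphic and $T$-homogeneous on $U$. It extends to $C$ by
normality, and its Taylor expansion at $o$ shows that it lies in $A$. So
$P_i$, $E_i$ and $\sigma_i$ are algebraic.

By \eqref{eq:flag}, $b_i$ and hence $\sigma_i$ have $T$-character $\tau$ and
$G$-weight $-e_i$. The form $b_i$ is nondegenerate on $F_i$, so $\sigma_C$ is
nondegenerate on $T_U=\bigoplus F_i$. For a parallel form $\beta$ and a
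holomorphic vector field $X$,
\begin{equation}\label{eq:lieparallel}
(L_X\beta)(v_1,\dots,v_p)=\sum\nolimits_a\beta(v_1,\dots,\nabla_{v_a}X,\dots,v_p).
\end{equation}
On a K\"ahler cone $\nabla E=\id$, so $\nabla E_j=P_j$. This proves
\eqref{eq:lie}.

Finally, $\alpha_{M_{i-1}}$ is a volume form of $T_U/K_i$, so its wedge product
with another form depends only on the restriction of that form to $K_i$. Since
$s_i$ and $\sigma_i$ agree on $K_i$ at $x$, \eqref{eq:atx} gives
\eqref{eq:alpha} at $x$ by induction on $i$. Both sides are parallel, so they
agree everywhere.
\end{proof}

\subsection{The Hamiltonian part of the test vector field}

\begin{lemma}\label{lem:ham}
The vector field $X_0=\eta_0+\frac12\sum_ie_iE_i$ lifts.
\end{lemma}
\begin{proof}
Let $\fp$ be the space of $T$-invariant vector fields $X$ on $C$ with
$L_X\alpha_j=0$ for all $j$. By \eqref{eq:lie} and \eqref{eq:alpha},
$X_0\in\fp$. We show that all of $\fp$ lifts, by comparing two dimensions with
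$\dim A_\tau$.

\emph{Step 1: the elements of $\fp$ which lift form a space of dimension at
least $\dim A_\tau$.}
Let $\cP$ be the $\C[t]$-module of $T$-invariant relative vector fields $X$
with $L_X\sigma=0$. Evaluation on homogeneous generators of $\cR$ embeds $\cP$
in a finite sum of modules $\cR_\gamma$, so $\cP$ is finite free. For
$f\in\cR_\tau$, let $X_f$ be the fiberwise Hamiltonian field of $f$ over
$t\ne0$. By \eqref{eq:normalform}, $t^{q_m}X_f$ is regular on $\cU$, so it lies
in $\cP$. If $X_f=0$, then $2f=Ef=0$. Hence
$\rk\cP\ge\rk\cR_\tau=\dim A_\tau$.

An element of $\cP$ preserves every $\widetilde\alpha_j$, so its restriction to
$C$ lies in $\fp$. If the restriction is zero, the element lies in $t\cP$. Thus
$\cP/t\cP$ embeds in $\fp$, which proves the claim.

\emph{Step 2: the map $\fp\to A_\tau$, $X\mapsto\sigma_C(X,E)$, is injective.}
Let $X$ be in the kernel, and put $\theta=\iota_X\sigma_C$. Then
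$L_E\theta=2\theta$ and $\iota_E\theta=0$, so Cartan's formula gives
$\iota_Ed\theta=2\theta$. The $2$-form $d\theta$ has weight $2$, so it is
parallel by Theorem \ref{thm:bochner}. Write
\[
d\theta=2\sigma_C(S\,\cdot,\cdot).
\]
The endomorphism $S$ is parallel, and it is self-adjoint for $\sigma_C$
because $d\theta$ is alternating. The identity $\iota_Ed\theta=2\theta$ says
that $X=SE$. Hence $\nabla X=S$.

Since $X\in\fp$, \eqref{eq:lieparallel} shows that the bundle automorphisms
$e^{sS}$ fix every $\alpha_j$. By \eqref{eq:flag}, $S$ then preserves each
$K_i$ and is skew-adjoint for $b_i$. Being self-adjoint for $\sigma_C$, it also
preserves the $\sigma_C$-orthogonal complement of $K_{i+1}$ in $K_i$, which is
$F_i$. On $F_i$ the forms $b_i$ and $\sigma_C$ agree and are nondegenerate, and
$S$ is both self-adjoint and skew-adjoint. So $S=0$ and $X=0$.
\end{proof}

\subsection{Recursive lifting of the partial Euler fields}

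\begin{lemma}\label{lem:positive}
For real numbers $c_i\ge0$, the vector field $D=\sum c_iE_i$ acts
diagonalizably on $A$ with nonnegative real eigenvalues.
\end{lemma}
\begin{proof}
As $D$ preserves the finite-dimensional spaces $A_\gamma$, it generates
automorphisms $\Phi_s$ of $C$ for all $s\in\C$, and they preserve $U$. From
$\nabla u=r\partial_r$ we get $Du=\sum c_i|E_i|^2\ge0$. Hence $u\circ\Phi_s$ is
independent of $\operatorname{Im}s$ and nondecreasing in $\operatorname{Re}s$.
So for $\operatorname{Re}s\le0$, the operator $e^{sD}$ on $A_\gamma$ does not
increase the norm $\sup_{B_1}|f|$. Boundedness for imaginary $s$ makes $D$
diagonalizable with real eigenvalues. Boundedness for negative $s$ makes the
eigenvalues nonnegative.
\end{proof}

\begin{proposition}\label{prop:lift}
Every $E_j$ lifts. Consequently $\eta_0$ lifts.
\end{proposition}
\begin{proof}
We use descending induction on $j$. Suppose that $E_i$ lifts for all $i>j$,
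which is vacuous for $j=k$. Put $D=\frac12\sum_{i<j}(e_j-e_i)E_i$. Then
\[
\eta_0-D=X_0-\frac{e_j}2E-\frac12\sum_{i>j}(e_i-e_j)E_i
\]
lifts, by Lemma \ref{lem:ham} and the induction hypothesis. The coefficients
of $D$ are nonnegative, so Lemma \ref{lem:positive} allows us to apply Lemma
\ref{lem:contract}. By \eqref{eq:lie}, the form
\[
\beta=\sigma_j^{[m_j]}\wedge\dots\wedge\sigma_k^{[m_k]}
\]
satisfies $L_D\beta=0$, so it lifts. By \eqref{eq:alpha},
$\alpha_m=\alpha_{M_{j-1}}\wedge\beta$, and therefore
\[
\iota_{E_j+\dots+E_k}\,\alpha_m=\alpha_{M_{j-1}}\wedge\iota_E\beta .
\]
The right side lifts. Contraction with the relative volume form
$\widetilde\alpha_m$ identifies relative vector fields with relative
$(n-1)$-forms. Hence $E_j+\dots+E_k$ lifts, and so does $E_j$. This completes
the induction, and $\eta_0=X_0-\frac12\sum e_iE_i$ lifts as well.
\end{proof}

\section{Completion of the proofs}\label{sec:conclusion}

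\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
Put $\cR'=\cR[s]/(s^d-t)=\bigoplus_{0\le l<d}s^l\cR$, where $s$ is
$T$-invariant and has $G$-weight $1$. This algebra is flat over $\C[s]$ with
normal fibers, so it is normal. The new family has the same central fiber,
with the same $H$-action, and satisfies \ref{H1}--\ref{H3} with $d=1$. By
Proposition \ref{prop:lift}, some $\C[s]$-linear derivation of $\cR'$ induces
$\eta_0$ on $A$. Restrict it to $\cR$ and compose with the $\cR$-linear
projection $\cR'\to\cR$. The result is a $\C[t]$-linear derivation of $\cR$
inducing $\eta_0$. Now apply Lemma \ref{lem:criterion}.
\end{proof}

For the corollary we need the same outside results as \cite{Od}. Let $x\in X$
be a symplectic singularity of dimension $n=2m$. Let $(W,\xi)$ be its
K-semistable degeneration, normalized by $A_W(\xi)=n$, and let $T$ be the
torus generated by $\xi$.
\begin{enumerate}[label=\textup{(\alph*)}]
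\item\label{in:XZ} The cone $W$ is symplectic, and its completion at the
vertex is isomorphic to that of $X$ at $x$ \cite[Theorems 1.1 and 6.2]{XZ}.
Every nonzero homogeneous $p$-form on $W$ has weight at least $p$
\cite[Theorem 5.10(2)]{XZ}.
\item\label{in:LWX} There is a $T$-equivariant special test configuration of
$(W,\xi)$ whose central fiber $(C,\xi)$ is K-polystable
\cite[Theorem 1.2]{LWX}.
\item\label{in:metric} A K-polystable klt cone has a Ricci-flat cone metric
with locally bounded psh potential, invariant under the compact part of a
given torus containing $T$ \cite[Theorem 2.9 and its proof]{Li}. It is
constructed from a bounded solution \cite{HanLi} of a weighted soliton
equation on a quasi-regular quotient, and $\{r=1\}$ is the unit circle bundle
of the corresponding Hermitian metric. The potential is smooth on the regular
locus \cite[Theorem 1.5]{Nghiem}.
\end{enumerate}

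\begin{proof}[Proof of Corollary \ref{cor:hk}]
We check the hypotheses in the way of \cite[Lemma 2.1, Proposition 4.1]{Od}.
The family in \ref{in:LWX} satisfies \ref{H1}. Apply \ref{in:metric} to the
image of $H$ in the automorphism group of $C$. Since the Hermitian metric is
bounded, $\{r=1\}$ is relatively compact in $C\setminus\{o\}$. Homogeneity then
makes $r$ comparable to any reference radius $r_\xi$, and \ref{H3} holds.

For \ref{H2}, decompose a symplectic form on $W$ by weights as
$\sigma'=\sum_c\sigma'_c$. By \ref{in:XZ}, only weights $c\ge2$ occur. The
units of $W$ are constant, so the volume form $(\sigma')^m$ is homogeneous, of
weight $A_W(\xi)=2m$. Hence $(\sigma'_2)^m=(\sigma')^m$, and the closed form
$\sigma_W=\sigma'_2$ is symplectic. It has a single $T$-character, since $\xi$
generates $T$.

Theorem \ref{thm:rigidity} now gives $C\simeq W$. A rational Reeb vector near
$\xi$ makes $C$ a conical symplectic variety. By \ref{in:XZ} and Artin
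approximation \cite[Corollary 2.6]{Artin}, the germs $(X,x)$ and $(C,o)$ are
analytically isomorphic.

By Theorem \ref{thm:bochner}, $\sigma_W$ is parallel as a form on $C^{\reg}$;
if the vertex is smooth, this holds there by continuity. Define a real
endomorphism $S$ by $g(S\,\cdot,\cdot)=\operatorname{Re}\sigma_W$. It is
parallel, invertible and skew-symmetric, and it anticommutes with the complex
structure $I$. Then $I$, $J=S(-S^2)^{-1/2}$ and $K=IJ$ are parallel orthogonal
complex structures satisfying the quaternion relations. So $g$ is
hyperK\"ahler.
\end{proof}

\end{document}
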